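\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}

\title{Finite Extremal Constructions in Hypergraphs\\ with Given Edge Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the asymptotic maximum number of copies of a fixed $k$-uniform hypergraph $H$ in hypergraphs of edge density $c$. If every vertex of $H$ has a twin, we prove that for every $c$ the maximum is attained exactly by a threshold construction with at most $|V(H)|-k+1$ parts. The extremal function is therefore piecewise algebraic, with finitely many algebraic transition points. The bound is sharp up to a factor depending only on $k$, so no bounded number of parts suffices for all $H$ when $k\ge3$. We also obtain extremal constructions with finitely many parts for all complete $k$-partite hypergraphs, all tight paths, all linear triple systems of minimum degree at least two, and further families. The main tool is the second variation with respect to the vertex weights, which yields a nonnegative matrix with at most one positive eigenvalue. Linear triple systems require an additional argument of third order.
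\end{abstract}

\section{Introduction}\label{secintro}

Throughout, $k\ge3$ is an integer and a $k$-graph is a finite $k$-uniform hypergraph. The edge density of a $k$-graph $G$ on $n$ vertices is $k!|E(G)|/n^k$. The letter $H$ denotes a fixed $k$-graph with $v$ vertices, none of them isolated, and $N(H,G)$ is the number of unlabelled copies of $H$ in $G$. Two vertices are \emph{adjacent} if some edge contains both. They are \emph{twins} if they have the same link, where the link of $u$ is $\{e\setminus\{u\}\mid u\in e\in E(H)\}$. We call $H$ an \emph{$s$-fold blow-up} if each vertex has at least $s-1$ twins other than itself. Thus $H$ arises from an arbitrary $k$-graph by replacing the vertices with classes of arbitrary sizes, each at least $s$. A $k$-graph is \emph{linear} if any two edges share at most one vertex.

How large can $N(H,G)$ be when the edge density of $G$ is prescribed? To state the limiting problem, let $\Omega=(0,1)$ and call a symmetric measurable function $U:\Omega^k\to[0,1]$ a \emph{kernel}. Put $p(U)=\int U$ and
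\[
t(H,U)=\int_{\Omega^{V(H)}}\prod_{e\in E(H)}U(x_e)\dd x,\qquad M_H(c)=\sup\{t(H,U)\mid p(U)\le c\}.
\]

For graphs, the known answers come from constructions with two or three parts. A quasi-star or a quasi-clique is optimal for the path on three vertices by Ahlswede and Katona \cite{AK}, for the path on five vertices by Nagy \cite{Nagy}, for stars by Reiher and Wagner \cite{RW}, and for all paths of odd order by Yang and Zeng \cite{YZ}. Day and Sarkar \cite{DS} found graphs that need a third part and conjectured that three parts always suffice. Zeng \cite{Zeng} confirmed this to leading order as $c\to0$.

Blekherman and Patel \cite{BP} proved in every uniformity that it is enough to consider threshold hypergraphs. Their limits are the \emph{threshold kernels}, which take values in $\{0,1\}$ and are nondecreasing in each variable. The support of such a kernel may have a curved boundary or infinitely many corners, so the reduced problem still has infinite dimension. Our aim is to show that finitely many parts suffice.

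A \emph{pattern} on $m$ parts is a set $\cP\subseteq[m]^k$ that is closed under permuting and under increasing coordinates. Define
\[
M_{H,m}(c)=\max\ \sum_{\substack{\varphi:V(H)\to[m]\\ \varphi(e)\in\cP\text{ for all }e\in E(H)}}\ \prod_{u\in V(H)}a_{\varphi(u)},
\]
where the maximum is over all patterns $\cP$ and all $a_1,\dots,a_m\ge0$ with $\sum_i a_i=1$ and $\sum_{(i_1,\dots,i_k)\in\cP}a_{i_1}\cdots a_{i_k}\le c$. This is the best value given by a threshold kernel with at most $m$ steps.

\begin{theorem}\label{thmmain}
Let $H$ be an $s$-fold blow-up with $s\ge2$, and let $m=1+\lfloor(v-k)/(s-1)\rfloor$. For every $0\le c\le1$,
\[
M_H(c)=M_{H,m}(c).
\]
Consequently, the maximum of $N(H,G)$ over $k$-graphs $G$ with $n$ vertices and edge density at most $c$ is $M_{H,m}(c)n^v/|\Aut(H)|+O(n^{v-1})$.
\end{theorem}

By the Tarski--Seidenberg theorem, $M_H$ is then semialgebraic over $\mathbb Q$, and a description of it can be computed from $H$. Hence finitely many algebraic transition points divide $[0,1]$ into intervals on which $M_H$ is an algebraic function. For these $H$ one can also decide whether the quasi-clique and its complement account for the whole extremal function, which is the hypergraph form of \cite[Problem 4.1]{YZ}.

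The linear dependence on $v$ is necessary. In particular, the conjecture of Day and Sarkar does not extend to hypergraphs with any constant in place of three.

\begin{theorem}\label{thmlower}
For all $k\ge3$ and $m\ge1$ there is a $2$-fold blow-up $H$ on at most $k(2m+3)$ vertices such that $M_{H,m}(c)=o(M_H(c))$ as $c\to0$.
\end{theorem}

Finiteness persists for many $H$ without twins. An \emph{open pair} consists of two edges $T\cup\{u\}$ and $T\cup\{u'\}$ with $u$ and $u'$ distinct and nonadjacent. We call $H$ \emph{closed} if every $(k-1)$-subset of an edge lies in at least two edges.

\begin{theorem}\label{thmfinite}
Suppose that $H$ is one of the following.
\begin{enumerate}[(a)]
\item A closed $k$-graph with an open pair.
\item A tight path.
\item A complete $k$-partite $k$-graph.
\item A linear $3$-graph that has no vertex of degree one, or that has two intersecting edges each containing a vertex of degree one.
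\end{enumerate}
Then for every $0\le c\le1$ there is an $m$ such that $M_H(c)=M_{H,m}(c)$. In particular, $M_H(c)$ is algebraic whenever $c$ is algebraic.
\end{theorem}

Part (a) includes all closed $k$-partite $k$-graphs and all flag triangulations of closed manifolds. Part (d) includes all $3$-uniform loose cycles and all $3$-uniform loose paths with at least two edges. We do not settle the question for arbitrary $H$.

Earlier results for $k\ge3$ concern orders of magnitude or special $H$. The order of magnitude is governed by fractional covers, as shown by Friedgut and Kahn \cite{FK} and by Dudek, Polcyn, and Ruci\'nski \cite{DPR}, and the proof of Theorem~\ref{thmlower} uses this principle. Related constructions with several scales occur in the work of Liu and Zhao on upper tails \cite{LZ}. If $H$ has a fractional perfect matching, then the quasi-clique is optimal by Finner's inequality \cite{Finner}. The case of two edges sharing $k-1$ vertices is the Kleitman--West problem, which was studied by Harper \cite{Harper} and treated asymptotically by Zeng \cite{ZengKW}. Gruslys, Letzter, and Morrison \cite{GLM} studied the sum of the squared degrees. We know of no earlier general bound on the number of parts of an exact maximizer.

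\medskip
Section~\ref{secprelim} derives optimality conditions that hold for every $H$. The three theorems are proved in Section~\ref{secproof}, and Section~\ref{secconclusion} discusses what remains open.

\section{Preliminaries}\label{secprelim}

We write $|X|$ for the Lebesgue measure of a set $X\subseteq\Omega^j$. The cases $c=0$ and $c=1$ are trivial, so we fix $H$ and $0<c<1$. Our starting point is the threshold reduction.

\begin{lemma}[Blekherman and Patel \cite{BP}, kernel form]\label{lemthreshold}
There is a threshold kernel $W$ with $p(W)=c$ and $t(H,W)=M_H(c)$.
\end{lemma}

\begin{proof}
By random sampling, $M_H(c)$ is the upper limit of the homomorphism density of $H$ in large $k$-graphs of edge density at most $c$. The hypergraph theorem of \cite{BP} states that this upper limit is unchanged if we use only threshold $k$-graphs. In such a $k$-graph the vertices can be ordered so that replacing a vertex of an edge by a later vertex outside that edge gives an edge. Its step kernel therefore agrees with a threshold kernel outside the cells with a repeated index, which have measure $O(1/n)$.

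Every threshold kernel is within $k/r$ in $L^1$ of the indicator of a union of cubes from the grid of side $1/r$. Hence a subsequence of our threshold kernels converges in $L^1$ and almost everywhere. Its pointwise lower limit is a threshold kernel $W$ with $p(W)\le c$ and $t(H,W)=M_H(c)$. If $p(W)<c$, add a suitable cube $(a,1)^k$ to the support.
\end{proof}

Fix such a $W$. The boundary of $\{W=1\}$ is null, so we may assume that this set is open. Then $W$, and every integral of a product of values of $W$, is continuous from below in its free variables. This will extend several statements from almost all points to all points. Constants denoted by $C$ or $c_0$, and those implicit in $O(\cdot)$, are positive and may depend on $H$ and $W$.

Define the link $L_x=\{S\in\Omega^{k-1}\mid W(x,S)=1\}$ and the degree $d(x)=|L_x|$. The links are nested, open, and closed upwards. Hence \emph{points of equal degree have equal links}, and $W$ has $m$ steps if $d$ takes $m$ values. For an interval $I=[x,x']\subset\Omega$, put
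\[
D_I=L_{x'}\setminus L_x,\qquad \delta_I=|D_I|=d(x')-d(x).
\]
We also note that $W=1$ on $Q_0^k$, where $Q_0=(1-c/k,1)$. Otherwise $c\le1-(1-c/k)^k<c$.

\begin{lemma}\label{lemdickson}
If $d$ takes infinitely many values, then these values contain both a strictly increasing and a strictly decreasing infinite sequence.
\end{lemma}

\begin{proof}
Regard $W$ as a function on $d(\Omega)^k$. If there is no decreasing sequence, then $d(\Omega)$ is well ordered. By Dickson's lemma for products of well-orders, $\{W=1\}$ is then generated by finitely many minimal elements, so there are only finitely many links. If there is no increasing sequence, apply the same argument to $\{W=0\}$ with the order reversed.
\end{proof}

We next introduce a Lagrange multiplier. Let $t_u(x)$ be the integral defining $t(H,W)$ with $x_u=x$ held fixed, and put $\tau=\sum_ut_u$. Each $t_u$ is nondecreasing. If $\tau$ were constant, the monotone integrand would be independent of every variable up to null sets, although $0<t(H,W)<1$. Thus $\tau$ is not constant, and for the same reason neither is $d$. Fix a bounded function $\eta$ with $\int\eta=0$ and $\int\eta(x)d(x)\dd x=1$, and set $\lambda=\frac1k\int\tau\eta$.

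For a probability density $\rho$ on $\Omega$, define $t(H,U;\rho)$ and $p(U;\rho)$ by integrating each variable against $\rho$. After a change of variables these are the densities of another kernel. Hence
\[
\cL(U;\rho)=t(H,U;\rho)-\lambda p(U;\rho)
\]
is at most $\cL(W;1)$ whenever $p(U;\rho)=c$. The next lemma allows a small violation of this constraint.

\begin{lemma}\label{lemcompensation}
Let $U$ be a kernel, and let $|\xi|\le1/2$ and $\int\xi=0$. If $\eps=\|U-W\|_1+\|\xi\|_1$ is small enough, then
\[
\cL(U;1+\xi)-\cL(W;1)\le C\eps\,|p(U;1+\xi)-c|=O(\eps^2).
\]
\end{lemma}

\begin{proof}
Let $\rho_\beta=1+\xi+\beta\eta$. For small $|\beta|$, the choices of $\eta$ and $\lambda$ give
\[
\partial_\beta\, p(U;\rho_\beta)=k+O(\eps+|\beta|),\qquad \partial_\beta\,\cL(U;\rho_\beta)=O(\eps+|\beta|).
\]
So $p(U;\rho_\beta)=c$ for some $\beta=O(|p(U;\rho_0)-c|)=O(\eps)$. For this $\beta$ we have $\cL(U;\rho_\beta)\le\cL(W;1)$, and the second estimate finishes the proof.
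\end{proof}

The derivative of $t(H,\cdot)$ at $W$ is the symmetric nondecreasing function
\[
\phi(y_1,\dots,y_k)=\frac1{k!}\sum_{(u_1,\dots,u_k)}\int\prod_{e\ne\{u_1,\dots,u_k\}}W(x_e).
\]
Here the sum is over the ordered edges of $H$, we set $x_{u_i}=y_i$, and the other variables are integrated.

\begin{lemma}\label{lemfirst}
The function $\tau-\lambda kd$ is constant and $\lambda>0$. Moreover, $\phi\ge\lambda$ wherever $W=1$, and $\phi\le\lambda$ wherever $W=0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemcompensation} with $U=W$ and the perturbations $\pm r\xi$, and let $r\to0$. This gives $\int(\tau-\lambda kd)\xi=0$, so $\tau-\lambda kd$ is constant. Since $\tau$ and $d$ are nondecreasing and not constant, $\lambda>0$. Applying the lemma to $W+r(U-W)$ with $\xi=0$ gives $\int(\phi-\lambda)(U-W)\le0$ for every kernel $U$. This proves the last assertion almost everywhere. It holds everywhere by continuity from below.
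\end{proof}

We turn to the second variation. Let $L_{xy}=\{S\in\Omega^{k-2}\mid W(x,y,S)=1\}$. For an ordered pair $(u,u')$ of distinct vertices of $H$, put $x_u=x$ and $x_{u'}=y$ and write
\[
\prod_eW(x_e)=F_0\,F_1(x)\,F_2(y)\,R(L_{xy}).
\]
The factors $F_0$, $F_1$, and $F_2$ collect the edges containing neither vertex, only $u$, and only $u'$, respectively. The last factor is $R(\Gamma)=\prod_{e\ni u,u'}\1_\Gamma(x_{e\setminus\{u,u'\}})$. For a symmetric measurable set $\Gamma\subseteq\Omega^{k-2}$, define
\[
K_\Gamma(x,y)=\sum_{(u,u')}\int F_0F_1(x)F_2(y)R(\Gamma)-\lambda k(k-1)|\Gamma|,\qquad K=\sup_\Gamma K_\Gamma,
\]
where the integrals are over the remaining $v-2$ variables. The supremum may be taken over a countable family that is dense in measure. Each $K_\Gamma$, and hence $K$, is symmetric and satisfies
\begin{equation}\label{eqlip}
0\le K(x',y)-K(x,y)\le C\bigl(d(x')-d(x)\bigr)\qquad(x\le x').
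\end{equation}

The following lemma says that the actual link of almost every pair is the best possible one.

\begin{lemma}\label{lempair}
For almost every $(x,y)$ one has $K(x,y)=K_{L_{xy}}(x,y)$.
\end{lemma}

\begin{proof}
Otherwise there are $\Gamma$ and $\gamma>0$ such that $K_\Gamma(x,y)\ge K_{L_{xy}}(x,y)+\gamma$ on a set of positive measure. For any $\ell>0$, this set has a subset $Z$ of measure $a>0$ inside a product of two disjoint intervals of length at most $\ell$. Call a pair of points marked if it lies in $Z$ in some order. On each $k$-tuple with exactly one marked pair, let $U$ be the value of $\1_\Gamma$ at the other $k-2$ coordinates. Elsewhere let $U=W$. Among $v$ random points, two or more marked pairs occur with probability $O(a\ell)$. Therefore
\[
\cL(U;1)-\cL(W;1)=\int_Z\bigl(K_\Gamma(x,y)-K_{L_{xy}}(x,y)\bigr)\dd x\dd y+O(a\ell)\ge\gamma a-O(a\ell).
\]
By Lemma~\ref{lemcompensation} the left side is at most $Ca^2\le Ca\ell$. This is impossible for small $\ell$.
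\end{proof}

In particular, the quadratic term of $\cL(W;1+\xi)$ is $\frac12K[\xi,\xi]$, where $K[\cdot,\cdot]$ is the bilinear form on signed measures with kernel $K$. For intervals $I=[x,x']$ and $J=[y,y']$, put
\[
\Delta(I,J)=K(x',y')-K(x',y)-K(x,y')+K(x,y).
\]
These increments are nonnegative. The proof is an instance of the principle of Topkis \cite{Topkis} that partial maximization preserves supermodularity.

\begin{lemma}\label{lempositive}
For all intervals $I=[x,x']$ and $J=[y,y']$ in $\Omega$,
\[
\Delta(I,J)\ge\sum_{(u,u')}\int F_0\bigl(F_1(x')-F_1(x)\bigr)\bigl(F_2(y')-F_2(y)\bigr)R(L_{x'y}),
\]
and every integrand on the right is nonnegative.
\end{lemma}

\begin{proof}
Both sides are continuous from below in the endpoints, so we may assume that Lemma~\ref{lempair} holds at $(x',y)$ and $(x,y')$. Let $\Gamma=L_{x'y}$ and $\Gamma'=L_{xy'}$. Then
\[
\Delta(I,J)\ge K_{\Gamma\cup\Gamma'}(x',y')+K_{\Gamma\cap\Gamma'}(x,y)-K_\Gamma(x',y)-K_{\Gamma'}(x,y').
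\]
The terms with $\lambda$ cancel. The integrand belonging to $(u,u')$ is $F_0$ times
\begin{multline*}
F_1(x')F_2(y')R(\Gamma\cup\Gamma')+F_1(x)F_2(y)R(\Gamma\cap\Gamma')\\
-F_1(x')F_2(y)R(\Gamma)-F_1(x)F_2(y')R(\Gamma').
\end{multline*}
Each of these four products is $0$ or $1$. If one of the last two is $1$, then so is the first. If both are $1$, then so is the second. Thus the expression is nonnegative. If $F_1(x')>F_1(x)$ and $F_2(y')>F_2(y)$, it equals $R(\Gamma\cup\Gamma')\ge R(\Gamma)$.
\end{proof}

Optimality restricts the same increments from the other side.

\begin{lemma}\label{lemsignature}
For any intervals $I_1,\dots,I_n$, the matrix $(\Delta(I_i,I_j))$ has at most one positive eigenvalue, counted with multiplicity. There is also a map $h$ from $\Omega$ to a Hilbert space such that
\begin{equation}\label{equpper}
\Delta(I,I)+\|h(x')-h(x)\|^2\le C\delta_I^2\qquad\text{for all }I=[x,x'],
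\end{equation}
and such that, for bounded $\xi$ with $\int\xi=0$ and $\beta=\int\xi(x)d(x)\dd x$,
\begin{equation}\label{eqhilbert}
K[\xi-\beta\eta,\xi-\beta\eta]=-\Bigl\|\int\xi(x)h(x)\dd x\Bigr\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi$ be bounded and orthogonal to $1$ and $d$. Then $p(W;1+r\xi)-c=O(r^2)$, so Lemma~\ref{lemcompensation} gives $K[\xi,\xi]\le0$ as $r\to0$. This remains true if $\xi$ also contains finitely many point masses. Indeed, spread each point mass over a short interval to its left, restore orthogonality with a small multiple of $\eta$, and use \eqref{eqlip}.

Let $\pi_x$ be the unit mass at $x$, and write $I_i=[x_i,x_i']$. Taking $\xi=\sum_i a_i(\pi_{x_i'}-\pi_{x_i})$ shows that the matrix is negative semidefinite on the subspace $\sum_i a_i\delta_{I_i}=0$. This proves the first assertion.

The signed measures $\zeta_x=\pi_x-1-(d(x)-c)\eta$ are orthogonal to $1$ and $d$. Hence $-K[\zeta_x,\zeta_y]$ is positive semidefinite and can be written as $\langle h(x),h(y)\rangle$. With $\pi=\pi_{x'}-\pi_x$ we get
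\[
\|h(x')-h(x)\|^2=-\Delta(I,I)+2\delta_IK[\pi,\eta]-\delta_I^2K[\eta,\eta].
\]
Since $K[\pi,\eta]=O(\delta_I)$ by \eqref{eqlip}, this proves \eqref{equpper}. Finally, $\int\xi(x)\zeta_x\dd x=\xi-\beta\eta$, which gives \eqref{eqhilbert}.
\end{proof}

\section{Proofs of the main theorems}\label{secproof}

We begin with blow-ups. After a normalization, twins make the diagonal of $\Delta$ large, while homogeneity bounds its row sums.

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Let $I=[x,x']$. If $u$ and $u'$ are twins, then $F_1=F_2$ and $R=1$. When $F_1(x')>F_1(x)$, we have $F_2(y)=0$ for all $y\le x$. Hence
\[
t_u(x')-t_u(x)=\int F_0\bigl(F_1(x')-F_1(x)\bigr)\int_\Omega F_2(y)\dd y\le(1-x)\int F_0\bigl(F_1(x')-F_1(x)\bigr)^2.
\]
Sum this over all $u$ and over $s-1$ twins $u'$ of each $u$. Lemmas~\ref{lemfirst} and~\ref{lempositive} give
\begin{equation}\label{eqdiagonal}
(1-x)\Delta(I,I)\ge(s-1)\bigl(\tau(x')-\tau(x)\bigr)=(s-1)\lambda k\delta_I.
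\end{equation}

By Lemma~\ref{lempair} and continuity from below,
\[
\int_\Omega K(x,y)\dd y=(v-1)\tau(x)-\lambda k(k-1)d(x).
\]
Thus $y\mapsto K(x',y)-K(x,y)$ has integral $(v-k)\lambda k\delta_I$. This function is nonnegative by \eqref{eqlip} and nondecreasing by Lemma~\ref{lempositive}. Its increment over an interval $J$ is $\Delta(I,J)$. So for disjoint intervals $I_j=[x_j,x_j']$,
\begin{equation}\label{eqrow}
\sum_j(1-x_j')\Delta(I,I_j)\le(v-k)\lambda k\delta_I.
\end{equation}

Suppose that $d$ fails to be locally constant at $r$ distinct points of $\Omega$. Surround them by short disjoint intervals $I_1,\dots,I_r$, so that every $\delta_{I_i}$ is positive, and define
\[
P_{ij}=\frac{(1-x_j')\,\Delta(I_i,I_j)}{\lambda k\delta_{I_i}}.
\]
The matrix $P$ is obtained from $(\Delta(I_i,I_j))$ by multiplying on each side by a positive diagonal matrix. It is therefore similar to a symmetric matrix congruent to $(\Delta(I_i,I_j))$. By Lemma~\ref{lemsignature}, its eigenvalues are real and at most one is positive. Its entries are nonnegative, so \eqref{eqrow} bounds that eigenvalue by $v-k$. Together with \eqref{eqdiagonal}, this yields
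\[
(s-1)\sum_{i=1}^r\frac{1-x_i'}{1-x_i}\le\operatorname{tr}P\le v-k.
\]
Shrinking the intervals gives $r\le(v-k)/(s-1)$. Hence $d$ takes at most $m$ values, and $M_H(c)=M_{H,m}(c)$.

For the finite statement, the step kernel of $G$ shows that $|\Aut(H)|N(H,G)\le M_H(c)n^v$. Conversely, take optimal $\cP$ and $a_1,\dots,a_m$. Form classes of sizes $\lfloor a_in\rfloor$, take as edges the $k$-sets whose classes form an element of $\cP$, and leave the remaining vertices isolated. The edge density is at most $c$, and there are $M_{H,m}(c)n^v-O(n^{v-1})$ injective homomorphisms from $H$.
\end{proof}

For the lower bound we force every optimal fractional cover to take many values.

\begin{proof}[Proof of Theorem~\ref{thmlower}]
Let $r=m+1$. For $0\le i\le r$, level $i$ consists of two classes $A_i$ and $B_i$. They have size $2$ if $i\in\{0,r\}$ and size $3$ otherwise. Add $k-3$ extra classes of size $2r+1$. For $1\le i\le r$, place a complete $k$-partite $k$-graph on $A_i,B_i,A_{i-1}$ and the extra classes, and another on $A_i,B_i,B_{i-1}$ and the extra classes. The result $H$ is a $2$-fold blow-up with $k(2m+3)-1$ vertices.

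A cover is a function $\theta:V(H)\to[0,1]$ whose sum on each edge is at least $1$. Spread weight $1$ evenly over the edges of each of the $2r$ complete $k$-partite $k$-graphs. The edges at a vertex have total weight $1$ on levels $1,\dots,r$, and less than $1$ elsewhere. So every cover has $\sum_u\theta(u)\ge2r$. Equality holds exactly when every edge has sum $1$ and $\theta$ vanishes on level $0$ and on the extra classes.

Giving level $i$ the value $\theta_i=(1-(-1/2)^i)/3$ and the extra classes the value $0$ attains equality. Conversely, in the case of equality, the edges through $A_{i+1}$ and $B_{i+1}$ force $\theta$ to be constant on level $i$ for each $i<r$. By induction this constant is $\theta_i$. These $m+1$ values are distinct. By compactness there is $\gamma>0$ such that every cover with at most $m$ values has sum at least $2r+\gamma$.

Let $\cP$ and $a_1,\dots,a_m$ be feasible for $M_{H,m}(c)$, and discard empty parts. Put $\vartheta(j)=\min\{1,\log a_j/\log c\}$, so that $a_j\le c^{\vartheta(j)}$. For each map $\varphi$ in the definition of $M_{H,m}(c)$, the function $\vartheta\circ\varphi$ is a cover with at most $m$ values. Hence $M_{H,m}(c)\le m^vc^{2r+\gamma}$.

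On the other hand, take an optimal cover $\theta$ and a small constant $\eps>0$. Let $U$ be the indicator of the union of the boxes $\prod_i(1-\eps c^{\theta(u_i)},1)$ over all ordered edges $(u_1,\dots,u_k)$. Then $p(U)\le k!|E(H)|\eps^kc\le c$ and $t(H,U)\ge\eps^vc^{2r}$.
\end{proof}

For the first three parts of Theorem~\ref{thmfinite} we use the following consequence of \eqref{equpper}. If $\Delta(I,I)\ge c_0\delta_I$ for all subintervals $I$ of an interval $X$, then each such $\delta_I$ is zero or at least $c_0/C$. So $d$ takes finitely many values on $X$.

\begin{proof}[Proof of Theorem~\ref{thmfinite}(a)--(c)]
A single edge is trivial. In all other cases $H$ has an open pair $T\cup\{u\}$, $T\cup\{u'\}$. We use the term $(u,u')$ of Lemma~\ref{lempositive} with $J=I=[x,x']$. If $T$ is placed on a tuple $S\in D_I$, then $F_1(x)=F_2(x)=0$. The integrand is then $1$ provided that $W=1$ on every edge when $u$ and $u'$ are placed at $x'$.

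Suppose first that $d$ is constant on some interval $(1-q,1)$. Place all remaining vertices in that interval. The image of each edge arises from $(x',S)$ by replacing some coordinates with points whose link is largest possible, so $W=1$ on it. Thus $\Delta(I,I)\ge q^v\delta_I$ for all $I$, and $d$ takes finitely many values. It remains in (a) and (b) to find such a $q$.

In case (a), closedness gives $\phi(x,S)\le|E(H)|\cdot|\{y\mid W(y,S)=1\}|$. By Lemma~\ref{lemfirst}, this last set is either empty or has measure at least $q=\lambda/|E(H)|$. Hence $d$ is constant on $(1-q,1)$.

In case (b), number the vertices along the path and take $u=1$ and $u'=k+1$. Let $I\subset Q_0$. Place the vertices $2,\dots,k$ on $S=(s_1,\dots,s_{k-1})\in D_I$ with $s_1\le\dots\le s_{k-1}$, and place all vertices after $k+1$ in $Q_0$. The image of an edge either lies in $Q_0^k$ or arises from $(x',S)$ by replacing an initial segment $s_1,\dots,s_j$ with points of $Q_0$. If $s_j\in Q_0$, the result lies in $Q_0^k$. Otherwise coordinates have only increased. Hence $\Delta(I,I)\ge|Q_0|^v\delta_I/(k-1)!$, so $d$ takes finitely many values on $Q_0$ and $q$ exists.

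In case (c), let $r\ge1$ be the number of parts of size at least two, and choose $u,u'$ in one of them. Put $q=\lambda/(2v|E(H)|)$. If $W(y_1,\dots,y_k)=1$, then $\phi(y_1,\dots,y_k)\ge\lambda$. So one of the integrals defining $\phi$ is at least $2vq$, and its integrand is $1$ for some placement with all integrated variables at most $1-q$. Since $H$ is complete $k$-partite, there are therefore $r$ coordinates $y_i$ such that $W$ stays equal to $1$ when any subset of them is replaced by points above $1-q$.

Let $0<\eps<q$, let $I\subset(0,1-\eps)$, and apply this to $(x',S)$ with $S\in D_I$. For replacements above $1-\eps$, we may assume by monotonicity that $x'$ is one of the $r$ coordinates. By symmetry, for a proportion at least $1/(k-1)!$ of $D_I$, the other $r-1$ coordinates belong to the vertices of $T$ in parts of size at least two. Placing the remaining vertices above $1-\eps$ gives $\Delta(I,I)\ge\eps^v\delta_I/(k-1)!$. Thus $d$ takes finitely many values on every $(0,1-\eps)$. Its values contain no infinite decreasing sequence, and Lemma~\ref{lemdickson} applies.
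\end{proof}

The rest of this section treats part (d), so $k=3$ and $H$ is linear. Suppose that adjacency in $H$ is transitive. Then each component is a Steiner triple system and hence regular. Finner's inequality \cite{Finner} gives $t(F,U)\le\|U\|_r^{|E(F)|}\le p(U)^{|V(F)|/3}$ for an $r$-regular $3$-graph $F$. So $M_H(c)=c^{v/3}$, and the quasi-clique attains this value with two parts.

We may therefore fix edges $\{o,a,b\}$ and $\{o,a',b'\}$ with $b$ and $b'$ nonadjacent. Call these five vertices \emph{special}. By linearity, any other edge contains at most one special vertex, or meets the special vertices in exactly one of the pairs $aa'$, $ab'$, and $ba'$. Linearity also gives
\begin{equation}\label{eqphilip}
0\le\phi(x',y,z)-\phi(x,y,z)\le C\bigl(d(x')-d(x)\bigr)\qquad(x\le x').
\end{equation}
The assumption on vertices of degree one is used only in the next lemma.

\begin{lemma}\label{lembottom}
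There is an interval $Q=(1-q,1)\subseteq Q_0$ such that $Q^2\subseteq L_x$ whenever $d(x)>0$.
\end{lemma}

\begin{proof}
Since $L_x\supseteq(1-d(x)/2,1)^2$, it suffices to bound the positive values of $d$ away from zero. If $H$ has no vertex of degree one, then $\phi(x,y,z)\le Cd(x)$, and the bound follows from Lemma~\ref{lemfirst}.

Otherwise we may assume that $b$ and $b'$ have degree one. Suppose that $d$ has arbitrarily small positive values, and let $L=L_{x'}$ be nonempty. Use the term $(b,b')$ of Lemma~\ref{lempositive} with $I=J=[x,x']$ and all other vertices in $Q_0$. Letting $d(x)\to0$ and applying \eqref{equpper}, we obtain
\[
\int_{Q_0}\bigl|\{z\in Q_0\mid(w,z)\in L\}\bigr|^2\dd w\le C|L|^2.
\]
As $L$ is closed upwards, $|L\cap Q_0^2|\ge|Q_0|^2|L|$, and every pair in $L$ has a coordinate at least $1-|L|^{1/2}$. By symmetry and the Cauchy--Schwarz inequality, the left side is at least $c_0|L|^{3/2}$. This fails for small $|L|$.
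\end{proof}

Define the symmetric nonincreasing function $f:\Omega^2\to[0,1]$ by requiring that $W(x,w,z)=1$ exactly when $z>f(x,w)$. Put $f_1(x)=\inf_wf(x,w)$. For $I=[x,x']$, the section $\{z\mid(w,z)\in D_I\}$ is an interval of length
\[
g_I(w)=f(x,w)-f(x',w).
\]
If $\delta_I>0$, let $\sigma_I$ be the uniform probability measure on $D_I$. Both of its marginals have density $g_I/\delta_I$. We now show that these marginals cannot concentrate.

\begin{lemma}\label{lemspread}
For every interval $I$,
\begin{equation}\label{eqspread}
\int_\Omega(1-w)^vg_I(w)^2\dd w\le C\delta_I^2.
\end{equation}
Let $I_n=[x_n,x_n']$ satisfy $0<d(x_n)<d(x_n')$ and $x_n,x_n'\to x_0$. If $x_n'<x_0$ for all $n$, or if $f_1$ is continuous at $x_0$, then the functions $g_{I_n}/\delta_{I_n}$ are uniformly integrable.
\end{lemma}

\begin{proof}
Fix $w$. Let $Z^-$ and $Z^+$ be the parts of the section of $D_I$ at $w$ that lie in $(0,x]$ and $[x',1)$, respectively. Place $o$ at $w$ and all nonspecial vertices in $Q\cap[w,1)$. In the two placements below, $W=1$ on each edge with at most one special vertex by Lemma~\ref{lembottom}.

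For the term $(a,a')$ of Lemma~\ref{lempositive}, place $b,b'$ at $z,z'\in Z^-$. If $y\ge w$, then $W=1$ at $(x',z,y)$, $(x',z',y)$, and $(x',x,y)$. So the integrand is $1$. For the term $(b,b')$, place $a,a'$ at $z,z'\in Z^+$. Now $W=1$ at $(x',z,y)$, $(x',z',y)$, and $(z,z',y)$, and the integrand is again $1$. By \eqref{equpper}, inequality \eqref{eqspread} holds with $\tilde g_I=|Z^-|+|Z^+|$ in place of $g_I$.

Divide $I$ into intervals $J_j=[y_{j-1},y_j]$ of length at most $\eps$. If $z\in J_j$ and $(w,z)\in D_{J_j}$, then $W(y_{j-1},y_{j-1},w)=0$ and $W(y_j,y_j,w)=1$. For fixed $w$ this happens for at most one $j$. Hence $g_I\le\eps+\sum_j\tilde g_{J_j}$. The triangle inequality gives \eqref{eqspread} as $\eps\to0$.

Under either hypothesis on $I_n$, monotonicity shows that $f(x_n,w)$ and $f(x_n',w)$ have a common limit as $n\to\infty$ and $w\to1$. Given $\gamma>0$, we can therefore choose $\eps<q$ such that, for large $n$, all $(w,z)\in D_{I_n}$ with $w>1-\eps$ have $z$ in one interval of length $\gamma$. Also $z\notin Q$ for these pairs, since $Q^2\subseteq L_{x_n}$. By \eqref{eqspread}, applied to the second marginal, they have $\sigma_{I_n}$-measure at most $C\gamma^{1/2}$. On $(0,1-\eps]$ the densities are bounded in $L^2$. This proves uniform integrability.
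\end{proof}

We also need a converse to \eqref{eqphilip} for the smallest coordinate. If $I=[x,x']$, $(y,z)\in L_{x'}$, and $y,z\ge x'$, then
\begin{equation}\label{eqphilower}
\phi(x',y,z)-\phi(x,y,z)\ge c_0\bigl(1-\max\{y,z\}\bigr)^v\,\bigl|D_I\cap[x',1)^2\bigr|.
\end{equation}
To see this, keep only the ordered edge $(o,a,b)$ in the definition of $\phi$. Place $(a',b')$ in $D_I\cap[x',1)^2$ and the nonspecial vertices in $Q\cap[\max\{y,z\},1)$. The image of an edge through $aa'$, $ab'$, or $ba'$ dominates a permutation of $(x',y,z)$. So the integrand is $1$ when $o$ is at $x'$, and it is $0$ when $o$ is at $x$.

The next lemma rules out infinite staircases and singular degree functions at the same time.

\begin{lemma}\label{lemderivative}
If $d$ takes infinitely many values, then $d'>0$ on a set of positive measure.
\end{lemma}

\begin{proof}
Call a level set of $d$ of positive length a class, and let $\Sigma$ be the set of points in no class. Consider any sequence $y_1<y_2<\cdots$ with positive and strictly increasing degrees. Put $I_n=[y_n,y_{n+1}]$, and abbreviate $D_{I_n},\delta_{I_n},g_{I_n},\sigma_{I_n}$ to $D_n,\delta_n,g_n,\sigma_n$. The sets $D_n$ are disjoint, and Lemma~\ref{lemspread} applies to $I_n$.

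If $Y$ is a class, then $D_n\cap(Y\times\Omega)=Y\times Z_n$ with disjoint sets $Z_n$. Thus $|Z_n|\to0$, and so $\sigma_n(Y\times\Omega)\to0$. After removing finitely many classes, the others have arbitrarily small total length. Uniform integrability therefore gives $\sigma_n(\Sigma^2)\to1$. Such a sequence exists by Lemma~\ref{lemdickson}, so $|\Sigma|>0$.

For $0<\gamma<|\Sigma|/2$, let $x_0$ be the least point with $|\Sigma\cap(0,x_0)|=\gamma$. It is bounded away from $1$ uniformly in $\gamma$. Since $d$ is not constant on any interval $(x,x_0)$, we can choose the sequence above with $y_n\to x_0$. By \eqref{eqspread}, the pairs with a coordinate in $\Sigma\cap(0,x_0)$ have $\sigma_n$-measure at most $C\gamma^{1/2}$. Fix $\gamma$ so small that $\sigma_n((x_0,1)^2)\ge1/2$ for large $n$. By uniform integrability, there are constants $\eps$ and $A$ such that the pairs $(w,z)\in D_n$ with
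\[
x_0<w,z\le1-\eps\qquad\text{and}\qquad g_n(w)\le A\delta_n
\]
have $\sigma_n$-measure at least $1/4$.

Take such a pair and put $r_n=2A\delta_n$, so that $r_n\to0$. For large $n$ we have $W(y_{n+1},w,z-r_n)=0$ and $W(y_n,w,z+r_n)=1$. Hence
\[
\phi(y_{n+1},w,z-r_n)\le\lambda\le\phi(y_n,w,z+r_n).
\]
Combining this with \eqref{eqphilower} and \eqref{eqphilip}, we get
\[
c_0\delta_n\le\phi(y_{n+1},w,z)-\phi(y_n,w,z)\le C\bigl(d(z+r_n)-d(z-r_n)\bigr).
\]
By uniform integrability, the set of $z$ satisfying the resulting lower bound on $d(z+r_n)-d(z-r_n)$ has measure bounded away from zero. The points lying in infinitely many of these sets form a set of positive measure. At almost all of them $d'$ exists, and there it is positive.
\end{proof}

We use this to find a point at which the boundary of $\{W=1\}$ has a tangent plane that is parallel to no coordinate axis. By \eqref{equpper}, the map $h$ has bounded variation. Since it takes values in a Hilbert space, it is differentiable almost everywhere. So is $f$, because a function that is monotone in each variable is differentiable almost everywhere \cite{CC}.

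\begin{lemma}\label{lempoint}
Suppose that $d'>0$ on a set of positive measure. Then there are $\mathbf x=(x_1,x_2,x_3)\in\Omega^3$ with $x_1<x_2<x_3$ and $\nu\in(0,\infty)^3$ with the following properties.
\begin{enumerate}[(i)]
\item If $\mathbf y\in\mathbb R^3$ and $\nu\cdot\mathbf y\ne0$, then $W(\mathbf x+\ell\mathbf y)=\1_{\nu\cdot\mathbf y>0}$ for all small $\ell>0$.
\item At each $x_i$, the functions $d$, $h$, and $x\mapsto f(x,x)$ are differentiable, $f_1$ is continuous, and $d(x_i)>0$. Also $f$ is differentiable at $(x_i,x_j)$ for $i\ne j$.
\item $\phi(\mathbf x)=\lambda$ and $\liminf_{\ell\downarrow0}\bigl(\phi(x_1+\ell,x_2,x_3)-\lambda\bigr)/\ell>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be such that $0<d'(x)<\infty$, $f_1$ is continuous at $x$, and $f$ is differentiable at $(x,w)$ for almost every $w$. Then $g_{[x,x+\ell]}/\ell\to|\partial_1f(x,\cdot)|$ almost everywhere. By Lemma~\ref{lemspread} the convergence also holds in $L^1$. So $\partial_1f(x,w)<0$ on a set of $w$ of positive measure.

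We claim that $\partial_2f(x,w)<0$ almost everywhere on this set. Otherwise it has a compact subset $Y$ of positive measure on which $f$ is differentiable and $\partial_2f=0$. The set $f(x,Y)$ is null. For every open set $O\supseteq f(x,Y)$, Fatou's lemma gives
\[
\liminf_{\ell\downarrow0}\ell^{-1}\bigl|D_{[x,x+\ell]}\cap(\Omega\times O)\bigr|\ge\int_Y|\partial_1f(x,w)|\dd w>0.
\]
This contradicts uniform integrability when $|O|$ is small. Hence the set $G$ on which $f$ is differentiable with both partial derivatives negative has positive measure.

Let $Y(x)=\{w>x\mid f(x,w)>x,\ \partial_1f(x,w)<0\}$. By Fubini's theorem, the pairs $(x,w)$ with $w\in Y(x)$ and $|Y(x)|=0$ form a null set. Let $N$ be a symmetric null set containing these pairs, the diagonal, the pairs with a coordinate equal to $\inf\{x\mid d(x)>0\}$, and all pairs at which a differentiability or continuity condition in (ii) fails.

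For a function of one variable, the preimage of a null set is null within the set where the derivative exists and is nonzero. By Fubini's theorem again, for almost every $(x,w)\in G$, no two of $x$, $w$, and $f(x,w)$ form a pair in $N$. Let $\mathbf x$ be such a triple in increasing order. Differentiability of $f$ gives (i), and the choice of $N$ gives (ii).

By (i), \eqref{eqphilip}, and Lemma~\ref{lemfirst}, we have $\phi(\mathbf x)=\lambda$. Property (i) also gives $f(x_1,x_2)=x_3$ and $\partial_1f(x_1,x_2)=-\nu_1/\nu_3$. So $x_2\in Y(x_1)$, and hence $|Y(x_1)|>0$. Fatou's lemma now shows that
\[
\liminf_{\ell\downarrow0}\ell^{-1}\bigl|D_{[x_1,x_1+\ell]}\cap[x_1+\ell,1)^2\bigr|>0,
\]
and (iii) follows from \eqref{eqphilower}.
\end{proof}

It remains to improve $W$ near this point. We choose vertex weights for which the quadratic term is negligible and the cubic term can have either sign. The mechanism resembles the role of the cubic term in Landau's theory of crystallization.

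\begin{proof}[Proof of Theorem~\ref{thmfinite}(d)]
Suppose that $d$ takes infinitely many values, and take $\mathbf x$ and $\nu$ from Lemmas~\ref{lemderivative} and~\ref{lempoint}. Put $\Phi_\ell(\mathbf y)=(\phi(\mathbf x+\ell\mathbf y)-\lambda)/\ell$. By \eqref{eqphilip} and (ii), we have $|\Phi_\ell(\mathbf y)-\Phi_\ell(\mathbf y')|\le C|\mathbf y-\mathbf y'|+o(1)$ uniformly on bounded sets. Along some sequence $\ell\to0$, the functions $\Phi_\ell$ therefore converge locally uniformly to a continuous function $\Phi$. Its positive part $\Phi_+$ vanishes where $\nu\cdot\mathbf y\le0$ by (i), and it is positive at $\mathbf y^0=(1,0,0)$ by (iii).

Let $\chi$ be a narrow nonnegative bump function at $0$ with maximum $1/4$. For a large constant $B$, put
\[
\psi_i(y)=\chi(y-y_i^0)-2\chi(y-y_i^0+B)+\chi(y-y_i^0+2B).
\]
Each $\psi_i$ is orthogonal to $1$ and $y$. Since all $\nu_i$ are positive, only the bump at $\mathbf y^0$ contributes to
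\[
\gamma=\int\Phi_+(\mathbf y)\psi_1(y_1)\psi_2(y_2)\psi_3(y_3)\dd\mathbf y,
\]
and so $\gamma>0$. For signs $\omega_1,\omega_2,\omega_3$, define $\xi(x)=\sum_i\omega_i\psi_i((x-x_i)/\ell)$. This function is supported on three disjoint intervals $J_i\ni x_i$ of length $O(\ell)$, and it has integral zero on each. We expand $\cL(W;1+\xi)-\cL(W;1)$ in powers of $\xi$.

The linear term is zero by Lemma~\ref{lemfirst}. Since $d$ and $h$ are differentiable at each $x_i$, both $\int\xi(x)d(x)\dd x$ and $\int\xi(x)h(x)\dd x$ are $o(\ell^2)$. Also $K[\xi,\eta]=O(\ell^2)$ by \eqref{eqlip}. Hence \eqref{eqhilbert} shows that the quadratic term is $o(\ell^4)$.

The higher terms of $t(H,W;1+\xi)$ are
\[
T_X=\int\prod_eW(x_e)\prod_{u\in X}\xi(x_u),\qquad X\subseteq V(H),\quad |X|\ge3.
\]
If $|X|\ge5$, then $T_X=O(\ell^5)$. Otherwise assign each vertex of $X$ to one of the intervals $J_i$, and place the other vertices at random. Call an edge with one or two vertices in $X$ \emph{unstable} if the value of $W$ on it is not constant as these vertices range over their intervals. By (ii), a given edge is unstable with probability $O(\ell)$. If some $u\in X$ lies in no unstable edge and in no edge inside $X$, then the integral over $x_u$ is zero.

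If $|X|=4$, then at most one edge lies inside $X$. A nonzero contribution thus needs an unstable edge, and $T_X=O(\ell^5)$.

If $|X|=3$ and $X$ is not an edge, then two unstable edges are needed. If they share no vertex outside $X$, both are unstable with probability $O(\ell^2)$. Otherwise they share no vertex of $X$, so one of them has a single vertex in $X$. The probability is then at most $\int g_{J_i}(w)\kappa(w)\dd w$ for some $i$, where $0\le\kappa\le1$ and $\int\kappa=O(\ell)$. This is $o(\ell)$ by Lemma~\ref{lemspread}. In both cases $T_X=o(\ell^4)$.

The terms with $X\in E(H)$ and the cubic term of $-\lambda p$ add up to
\[
\mathcal C(\omega)=\int W\,(\phi-\lambda)\,\xi^{\otimes3}=\int(\phi-\lambda)_+\,\xi^{\otimes3}.
\]
The average of $\omega_1\omega_2\omega_3\,\mathcal C(\omega)$ over all signs is $(6\gamma+o(1))\ell^4$, and $\mathcal C(-\omega)=-\mathcal C(\omega)$. For small $\ell$ we can therefore choose the signs so that
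\begin{equation}\label{eqgain}
\cL(W;1+\xi)-\cL(W;1)\ge5\gamma\ell^4.
\end{equation}

Finally, we restore the edge density. Since $f$ oscillates by $O(\ell)$ on each $J_i\times J_j$,
\[
p(W;1+\xi)-c=3\int\xi(x)d(x)\dd x+O(\ell^3)=o(\ell^2).
\]
As in Lemma~\ref{lemcompensation}, there is $\beta=o(\ell^2)$ with $p(W;1+\xi+\beta\eta)=c$. Moreover,
\[
\partial_\beta\,\cL(W;1+\xi+\beta\eta)=K[\xi,\eta]+O(\ell^2+|\beta|)=O(\ell^2)
\]
in this range. The correction changes $\cL$ by $o(\ell^4)$, so \eqref{eqgain} contradicts the optimality of $W$. Thus $d$ takes finitely many values.
\end{proof}

\section{Concluding remarks}\label{secconclusion}

For the hypergraphs treated here, the maximum density at a given edge density is the value of a polynomial optimization problem in finitely many variables. For blow-ups, Theorems~\ref{thmmain} and~\ref{thmlower} show that the number of parts needed is $\Theta_k(v)$ in the worst case. Section~\ref{secprelim} makes no structural assumption on $H$, which suggests the following question.

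\begin{problem}
Is it true that for every $k$-graph $H$ there is an $m$ such that $M_H(c)=M_{H,m}(c)$ for all $0\le c\le1$?
\end{problem}

Two difficulties remain, even if $m$ is allowed to depend on $c$. First, the lower bound in Lemma~\ref{lempositive} needs room to place the remaining vertices of $H$. This room can shrink to zero when the degrees of $W$ accumulate at their supremum, and the hypotheses of Theorem~\ref{thmfinite} serve mainly to control that situation. Second, for a linear $k$-graph the analogue of the gain in \eqref{eqgain} has order $\ell^{k+1}$, while our bound on the quadratic term is only $o(\ell^4)$. Extending part (d) to larger uniformities therefore seems to require a different perturbation or more regularity of the map $h$.

\end{document}
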